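\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cX{{\mathcal X}}
\def\End{\operatorname{End}}
\def\Pic{\operatorname{Pic}}
\def\Gr{\operatorname{Gr}}
\def\rk{\operatorname{rk}}
\def\ord{\operatorname{ord}}
\def\val{\operatorname{val}}
\def\trdeg{\operatorname{trdeg}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The Gieseker-Petri theorem with ramification at many points}
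\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the singular locus of the space of linear series on a general
curve with ramification imposed at any number of general points, in
characteristic $0$, once the genus exceeds an explicit bound. The bound
depends only on the shapes of the ramification conditions, not on the rank or
the degree, and it is zero for two points. For three points we also treat all
linear series with $d\le g+r$, in every genus. The main calculation concerns
tensors on a twice-marked elliptic curve which vanish doubly on the diagonal.
\end{abstract}

\subjclass[2020]{14H51, 14M15}
\maketitle

\section{Introduction}

The Gieseker-Petri theorem \cite{Gi} says that on a general curve $X$ of genus
$g$, the space $G^r_d(X)$ of linear series of rank $r$ and degree $d$ is
smooth. We study its analogue for marked curves. Fix distinct points
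$P_1,\dots,P_n\in X$ and sequences $0\le a^i_0<\dots<a^i_r\le d$, and let
$$G=G^r_d(X,(P_1,a^1_\bullet),\dots,(P_n,a^n_\bullet))$$
be the scheme of linear series $(L,V)$ with vanishing sequence at least
$a^i_\bullet$ at each $P_i$. Writing $V(-D)$ for the space of sections in $V$
vanishing on $D$, the conditions are
\begin{equation}\label{eq:van}
\dim V(-a^i_jP_i)\ge r+1-j .
\end{equation}
Put $|a_\bullet|=\sum_j(a_j-j)$ and
$$\rho=\rho(g,r,d,a^1_\bullet,\dots,a^n_\bullet)
=g-(r+1)(g-d+r)-\sum_i|a^i_\bullet|.$$
All fields in this paper have characteristic $0$.

The dimension of $G$ was found by Eisenbud and Harris.

\begin{thm}[{\cite[Theorem 4.5]{EH86}}]\label{thm:bg}
If $(X,P_1,\dots,P_n)$ is general, then $G$ is empty or has pure dimension
$\rho$.
\end{thm}

One cannot expect $G$ to be smooth, because Schubert varieties are singular.
The expected smooth locus is the following.

\begin{defn}
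Let $G^\circ\subseteq G$ be the open subset on which \eqref{eq:van} is an
equality whenever $j>0$ and $a^i_j>a^i_{j-1}+1$.
\end{defn}

Chan, Osserman and Pflueger \cite[Theorem 1.4]{COP} proved that for $n\le2$
and a general marked curve, $G^\circ$ is the smooth locus of $G$. Pflueger
\cite{Pf} and Teixidor i Bigas \cite{Te} later proved the injectivity of Petri
maps for twice-marked curves, and \cite{Pf} also allows conditions which couple
the two points. All of these arguments rest on the fact that two flags admit a
common basis. For $n\ge3$, Osserman \cite{Os} reduced the question of
transversality to three points on $\PP^1$. On $\PP^1$ with real marked points,
Mukhin, Tarasov and Varchenko \cite{MTV} showed that $G$ is reduced when
$\rho=0$, and Levinson \cite{Le} deduced that its real points are smooth when
$\rho=1$.

We extend the theorem of \cite{COP} to any number of points. The cost of an
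additional point is measured by the following number.

\begin{defn}
The \textbf{depth} of a sequence $a_0<\dots<a_r$ is
$$h(a_\bullet)=\min_{0\le j\le r}\,(r-2j+a_j-a_0).$$
\end{defn}

Equivalently, it is the largest $h$ such that the partition with parts
$a_j-j-a_0$ contains the staircase $(h,h-1,\dots,1)$. In particular $h\le r$
and $\binom{h+1}2\le|a_\bullet|$. Ordinary cusps and flexes of any order have
depth $1$.

\begin{thm}\label{thm:main}
Let $(X,P_1,\dots,P_n)$ be a general marked curve of genus $g$, and put
$h_i=h(a^i_\bullet)$. Suppose that one of the following holds.
\begin{enumerate}
\item $g\ge 2\sum h_ih_j$, the sum being over the pairs $2\le i<j\le n$ with
$h_i,h_j\ge2$.
\item $r\le 2$, or $g\ge(n-2)r(r+1)$.
\item $n\ge3$ and
$g\ge2\rho(g,r,d,a^1_\bullet,a^2_\bullet)+4(h_3+\dots+h_n)$.
\item $n=3$ and $d\le g+r$.
\end{enumerate}
Then the smooth locus of $G$ is $G^\circ$. Moreover $G$ is normal, and its
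singular locus has codimension at least $3$.
\end{thm}

The sum in (1) is empty for $n\le 2$, which recovers the description of the
smooth locus in \cite{COP}. It is still empty if two arbitrary conditions are
accompanied by any number of conditions of depth $1$, so that case also holds
in every genus. In general (1) involves neither $r$ nor $d$ nor the condition
at $P_1$. Hypothesis (2) does not involve $d$ or the ramification at all. For
three points, (4) covers every special linear series on a general curve of any
genus. We do not know whether the conclusion holds with no hypothesis; see
Remark \ref{rem:open}.

The proof starts from an observation of Arbarello and Cornalba \cite{AC}: a
singular point which persists over the moduli space gives a tensor on
$X\times X$ vanishing doubly along the diagonal. We degenerate this tensor by
splitting off elliptic curves one at a time. We follow its valuation at the
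nodes, as in the work of Eisenbud and Harris \cite{EH83}, Welters \cite{We}
and Pflueger \cite{Pf}. With two marked points this ends in a contradiction,
because no such tensor exists on $\PP^1$. With three or more points they do
exist, and we count their parameters instead. The new ingredient is that the
moduli of a discarded elliptic curve usually reappear as parameters of the
limiting tensor. Theorem \ref{thm:genus-1} describes the exceptions, and shows
that two of them cannot occur in succession. We therefore arrive on $\PP^1$
with a family of dimension roughly $g/2$, and we show that no family there is
so large.

The calculation in genus $1$ occupies \S\ref{sec:tensors}. The degeneration
and the proof of Theorem \ref{thm:main} are in \S\ref{sec:proofs}.

\section{Petri tensors on twice-marked elliptic curves}\label{sec:tensors}

Let $C$ be a smooth projective curve over an algebraically closed field, with
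canonical bundle $\omega$, and let $L$ be a line bundle on $C$. Tensor products
of spaces of sections are taken over the ground field.

\begin{defn}
A \textbf{Petri tensor} is a nonzero tensor $F=\sum f_i\otimes g_i$, with the
$f_i$ rational sections of $L$ and the $g_i$ rational sections of
$\omega\otimes L^{-1}$, such that $F(x,y)=\sum f_i(x)g_i(y)$ vanishes along
the diagonal to some order $m(F)\ge2$. The length of a shortest expression for
$F$ is denoted $\rk F$. Given a shortest expression, we call $F$
\textbf{regular} at a point if all $f_i$ and $g_i$ are, and
\textbf{residue-free} if all residues of all the differentials $f_ig_j$
vanish.
\end{defn}

If the $f_i$ are regular at $P$, the \textbf{polar part} of $F$ at $P$ is the
tensor obtained by replacing each $g_i$ by its polar part. For $m=m(F)$, the
restriction of $\partial_x^mF$ to the diagonal is a nonzero rational section
of $\omega^{m+1}$, which we call the \textbf{symbol} of $F$.

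\begin{defn}
Choose a coordinate and a trivialization of $L$ at $P\in C$, and expand
$$F=\sum_{a,b}c_{ab}\,x^ay^b\,\frac{dy}{y}.$$
The \textbf{weight} $w=w_P(F)$ is the least value of $a+b$ with $c_{ab}\ne0$.
The \textbf{leading form} of $F$ at $P$ is the finitely supported sequence
$c=(c_{a,w-a})_{a\in\ZZ}$, taken up to a scalar.
\end{defn}

Neither depends on the choices. Up to a shift by $1$, the weight is the
valuation of tensors used in \cite[\S2]{Pf}.

\begin{lem}\label{lem:basic}
Let $F$ be a Petri tensor with $m=m(F)$, having weight $w$ and leading form
$c$ at $P$.
\begin{enumerate}
\item If $F=\sum f_i\otimes g_i$ and the $f_i$ have distinct orders at $P$,
then $w=1+\min_i\ord_P(f_ig_i)$, and $c$ is supported on the orders of those
$f_i$ which attain the minimum. In particular $w\neq0$ if $F$ is residue-free.
\item We have $\sum_aa^kc_a=0$ for $0\le k<m$. The support of $c$ has at least
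$m+1$ elements, and $\rk F\ge m+1$.
\item The symbol has a pole of order at most $m+1-w$ at $P$.
\item Suppose that $w\ge1$, that the $f_i$ are regular at $P$, and that the
polar part has rank at most $h$. Then the symbol has a pole of order at most
$\min(h,m)$ at $P$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the lowest terms of the summands are distinct monomials. For (2), take
the lowest coefficient of $(x\partial_x)^kF|_{x=y}=0$, and then use the
Vandermonde determinant and (1). Part (3) is read off from the expansion.

In (4), $c$ is supported in $a\ge0$, so it has at most $w$ terms with $a<w$.
Its terms with $a\ge w$ belong to the polar part. They form the diagonal of a
triangular submatrix of $(c_{ab})_{b\le0}$, because $c_{ab}=0$ for $a+b<w$. So
there are at most $h$ of them. Thus $m+1\le w+h$ by (2), and we apply (3).
\end{proof}

\begin{defn}
Let $w\ge1$. A sequence $c$ is \textbf{$w$-balanced} if there is an integer
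$k$ such that $c_k=0$ and $c_{k+a}=c_{k+w-1-a}$ for all $a$.
\end{defn}

This property is preserved by shifting or reversing the indices, and by
specialization. We write $\QQ(c)$ for the field generated by the ratios of the
$c_a$. A marked curve is \textbf{generic over} a subfield $K$ of its ground
field if it maps to the generic point of $\cM_{g,n}\times K$. It is
\textbf{generic} if it is generic over $\QQ$.

\begin{thm}\label{thm:genus-1}
Let $E$ have genus $1$, and let $p,q\in E$ with $p-q$ not torsion. Let $F$ be
a Petri tensor for a line bundle $L$ of degree $0$, regular away from $p$ and
$q$, with $w=w_p(F)\ge1$. Then $w_q(F)\le-w$. If equality holds and $c$ is the
leading form at $q$, then:
\begin{enumerate}
\item $L$ is algebraic over any field of definition of $(E,p,q)$ containing
$\QQ(c)$;
\item if $(E,p,q)$ is generic over $\QQ(c)$, then $c$ is $w$-balanced, and the
leading form at $p$ is not.
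\end{enumerate}
\end{thm}

\begin{proof}
The data are defined over a finitely generated field, so we may work over
$\CC$. Write $E=\CC/(2\pi i\ZZ+\ZZ\log Q)$ with $0<|Q|<1$, $q=0$ and $p=\eta$.
Put
$$\theta(u)=(e^{u/2}-e^{-u/2})\prod_{k\ge1}(1-Q^ke^u)(1-Q^ke^{-u}),
\qquad A=\theta'/\theta,\qquad B=\theta''/\theta .$$
Then $A$ is odd and $B$ is even. For $u$ outside the lattice let
\begin{equation}\label{eq:phi}
\phi_u(z)=\frac{\theta'(0)\theta(u-z)}{\theta(u)\theta(z)}
=\frac1z-A(u)+\Bigl(\frac{B(u)}2+\mathrm{const}\Bigr)z+O(z^2),
\end{equation}
and let $\phi_0=1$. Then $\phi_u$ is a rational section of $\cO([u]-[0])$.

Write $L=\cO([\lambda]-[0])$. If $L$ is a power of $\cO(p-q)$, we twist so
that $\lambda=0$, which only shifts the leading forms. So either $\lambda=0$,
or $\lambda\notin\ZZ\eta$ in $E$. Set
$$u_a=\lambda-a\eta,\quad v_a=-\lambda+(a-w+1)\eta,\quad
f_a=\phi_{u_a}\phi_\eta^a,\quad g_a=\phi_{v_a}\phi_\eta^{w-1-a}\,dz.$$

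\smallskip
\emph{Step 1: the shape of $F$.} Suppose that $w_q(F)\ge-w$. We claim that
\begin{equation}\label{eq:shape}
F=\sum_a\hat c_a\,f_a\otimes g_a
\end{equation}
for some constants $\hat c_a$. If $\lambda\ne0$, then $f_a$ has orders
$(a,-a-1)$ at $(p,q)$, and by Riemann-Roch the $f_a$ form a basis of
$\Gamma(E\smallsetminus\{p,q\},L)$. If $\lambda=0$, then $f_0=f_{-1}=1$. A
basis then consists of $1$, the $f_a$ with $a\ne0,-1$, and a function with
simple poles at $p$ and $q$. In both cases the basis has distinct orders at
$p$ and distinct orders at $q$. The same applies to $\omega\otimes L^{-1}$.
Hence each product of basis elements occurring in $F$ has weight at least $w$
at $p$ and at least $-w$ at $q$. Comparing orders, these products are the
$f_a\otimes g_a$.

The tensor $f_a\otimes g_a$ has weight exactly $-w$ at $q$, unless $\lambda=0$
and $a\in\{0,w-1\}$. Since $\rk F\ge3$, we get $w_q(F)=-w$. This proves the
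first assertion.

Put $c_a=0$ if $\lambda=0$ and $a\in\{0,w-1\}$, and $c_a=\hat c_a$ otherwise.
After the reindexing $a\mapsto-a-1$ this is the leading form at $q$, so
$\sum c_a=\sum ac_a=0$. We scale $F$ so that the $c_a$ lie in $\QQ(c)$.

Let $S=\sum a\hat c_a\phi_{u_a}\phi_{v_a}$. The double vanishing on the
diagonal says that
$$\sum\hat c_a\phi_{u_a}\phi_{v_a}=0,\qquad
\sum\hat c_a\phi'_{u_a}\phi_{v_a}+S\,\phi_\eta'/\phi_\eta=0 .$$
The second identity forces $S(\eta)=0$. Also $S$ is regular away from $0$, and
has at most a simple pole there since $\sum ac_a=0$. If $S\neq0$, its divisor
is therefore $p-q$. But $S$ is a section of $\cO((1-w)(p-q))$, and $w\ne0$.
So $S=0$, and
\begin{equation}\label{eq:three}
\sum\hat c_a\phi_{u_a}\phi_{v_a}=\sum a\hat c_a\phi_{u_a}\phi_{v_a}
=\sum\hat c_a\phi'_{u_a}\phi_{v_a}=0 .
\end{equation}

\smallskip
\emph{Step 2: proof of} (1). We may assume $\lambda\ne0$. Expand
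\eqref{eq:three} using \eqref{eq:phi}. The coefficient of $z^{-1}$ in the
first sum, and those of $z^{-2}$ and $z^{-1}$ in the third, give
\begin{equation}\label{eq:AB}
\sum c_aA(u_a)=\sum c_aA(v_a)=0,\qquad\sum c_a\bigl(B(u_a)-B(v_a)\bigr)=0 .
\end{equation}
If $w=1$, then $v_a=-u_a$, and the constant term of the first sum gives
\begin{equation}\label{eq:Aprime}
\sum c_aA'(u_a)=0 .
\end{equation}
As a function of $\lambda$, the sum $\sum c_aA(\lambda-a\eta)$ is elliptic and
has poles, so it has finitely many zeros on $E$. Let $\Gamma(E,\eta)$ be the
set of $\lambda\in E\smallsetminus\ZZ\eta$ for which there is a tensor as in
the theorem, with weights $(w,-w)$ and leading form $c$ at $q$. This set is
finite, and its definition is compatible with automorphisms of $\CC$ over
$\QQ(c)$. This proves (1).

From now on $(E,p,q)$ is generic over $\QQ(c)$. Any two such curves are
conjugate over $\QQ(c)$, so a tensor of the same kind, with the same $c$,
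exists on each of them.

\smallskip
\emph{Step 3: we must have $\lambda=0$.} Suppose not. Then $\Gamma(E,\eta)$
has the same cardinality $\gamma\ge1$ for all $(E,\eta)$ generic over
$\QQ(c)$. Let $K$ be the algebraic closure of $\QQ(c,j(E))$. The sum of the
points of $\Gamma(E,\eta)$ is rational over $K(\eta)$, so it is the value at
$\eta$ of a morphism $E\to E$ defined over $K$. As $\End E=\ZZ$, we have
\begin{equation}\label{eq:trace}
\sum_{\lambda\in\Gamma(E,\eta)}\lambda=k\eta+b_E,
\end{equation}
where $k$ is a fixed integer and $b_E$ does not depend on $\eta$.

Let $Q\to0$ through a sequence for which $j(E)$ is transcendental over
$\QQ(c)$. Fix $s=e^\eta$ outside a countable set, so that all the resulting
$(E,\eta)$ are generic over $\QQ(c)$ and $c(s)c(1/s)\ne0$, where
$c(s)=\sum c_as^a$. Write $\ell=e^\lambda$ and $t_a=e^{u_a}=\ell s^{-a}$, so
that $e^{-v_a}=s^{w-1}t_a$.

We first show that the points of $\Gamma(E,\eta)$ have representatives $\ell$
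in a fixed compact subset of $\CC^*$. Otherwise, along a subsequence, there
are representatives with $\ell\to0$ and $Q/\ell\to0$. In this range, with
$t=e^u$,
$$A(u)=-\tfrac12-t+Q/t+o(|t|+|Q/t|),\qquad A'(u)=-t-Q/t+o(|t|+|Q/t|).$$
Put $\alpha=\ell c(1/s)$ and $\beta=Qc(s)/\ell$. By \eqref{eq:AB}, both
$\alpha-\beta$ and $s^{w-1}\alpha-s^{1-w}\beta$ are $o(|\alpha|+|\beta|)$.
This is impossible if $w\ge2$. If $w=1$, then \eqref{eq:Aprime} gives the same
estimate for $\alpha+\beta$, which is again impossible.

For $t$ in a compact subset of $\CC^*$ we have
$$A(u)=\frac{t+1}{2(t-1)}+O(Q),\qquad
B(u)=\frac14-2Q\,(t+1+t^{-1})+O(Q^2).$$
Let $\ell$ be any limit of our representatives. At most one $t_a$ can tend to
$1$, so by \eqref{eq:AB} none with $c_a\ne0$ does, and in the limit
\begin{equation}\label{eq:nodal}
\sum_{c_a\neq 0} c_a\frac{t_a+1}{t_a-1}=0 .
\end{equation}

Suppose that $w=1$. Then \eqref{eq:Aprime} also gives
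$\sum c_at_a/(t_a-1)^2=0$. These two equations have a common solution
$\ell\neq0$ for infinitely many $s$, so they have one in the field of Puiseux
series in $s$. Let $e$ be its order. If $e$ lies in the support of $c$, then
the term $a=e$ is the only term of nonpositive order in the second equation, a
contradiction. Otherwise let $\epsilon>0$ be the distance from $e$ to the
support. Let $\alpha$ be the leading coefficient of $c_at_a$ for
$a=e-\epsilon$, and $\beta$ that of $c_a/t_a$ for $a=e+\epsilon$, taking $0$
for an index outside the support. They are not both zero. But the coefficients
of $s^\epsilon$ in the two equations give $\alpha-\beta=\alpha+\beta=0$.

Suppose that $w\ge2$. Dividing the last equation of \eqref{eq:AB} by $Q$ and
passing to the limit gives
$$\ell^2=R(s),\qquad\text{where } R(s)=s^{1-w}c(s)/c(1/s).$$
Compare the products of the $\gamma$ representatives for two values $s,s'$. By
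\eqref{eq:trace} their ratio lies in $(s/s')^kQ^\ZZ$. It is bounded away from
$0$ and $\infty$, so it equals $(s/s')^k$ for small $Q$. Hence
$R(s)^\gamma s^{-2k}$ is constant, and $R$ is a monomial. Its order at $s=0$
and the identity $R(s)R(1/s)=1$ show that
$$R(s)=\pm s^N,\qquad N=a_-+a_++1-w,$$
where $a_-$ and $a_+$ are the least and greatest elements of the support of
$c$.

Put $s=\sigma^2$. For some fourth root of unity $\zeta$, equation
\eqref{eq:nodal} then holds identically in $\sigma$, with
$t_a=\zeta\sigma^{N-2a}$. Let $M=2a_+-N$. Since $w\ge2$, we have $|N-2a|<M$
for every other $a$ in the support. Choose $\sigma$ with $\sigma^M=\zeta$
whose order is $M$ times the order of $\zeta$. There $t_{a_+}=1$, while
$t_a=1$ implies that $M$ divides $N-2a$. So the term $a=a_+$ is the only term
of \eqref{eq:nodal} with a pole at $\sigma$. This contradiction completes
Step 3.

\smallskip
\emph{Step 4: proof of} (2). Now $\lambda=0$. A relation with coefficients in
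$\QQ(c)$ which holds for all generic $(E,\eta)$ holds identically in $\eta$.
The functions $A(a\eta)$, $a\ge1$, are linearly independent, as their poles
show, and so are the functions $A'(a\eta)$.

If $w=1$, the third and first sums in \eqref{eq:three} give
$$\sum c_aA(a\eta)=0,\qquad\hat c_0=-\sum c_aA'(a\eta).$$
Hence $c_a=c_{-a}$ and $\hat c_0\ne0$.

If $w\ge2$, the coefficients of $z^{-1}$, $z^{-1}$ and $z^{-2}$ in the three
sums give
\begin{gather*}
\hat c_0=\sum c_aA(u_a),\qquad \hat c_{w-1}=\sum c_aA(v_a),\\
(w-1)\hat c_{w-1}=\sum ac_a\bigl(A(u_a)+A(v_a)\bigr).
\end{gather*}
Eliminating $\hat c_{w-1}$, we obtain
$\sum_{a\neq0}(c_a-c_{a+w-1})\,aA(a\eta)=0$. So $c_a-c_{a+w-1}$ is an odd
function of $a$. Equivalently, $c_a-c_{w-1-a}$ has period $w-1$. As it has
finite support, $c_a=c_{w-1-a}$. It follows that
$\hat c_0=\hat c_{w-1}=-\sum c_aA(a\eta)$. If this vanished we would also have
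$c_a=c_{-a}$, and $c$ would be periodic. So it is nonzero.

In both cases $c_0=0$ and $c_a=c_{w-1-a}$, so $c$ is $w$-balanced. By
\eqref{eq:shape}, the support of the leading form at $p$ is the set of
$a\ne-1,w$ with $\hat c_a\ne0$. This set is symmetric about $(w-1)/2$, so only
$k=0$ could serve in the definition of a $w$-balanced sequence. But the set
contains $0$.
\end{proof}

\begin{ex}
The case in part (2) does occur. The tensor $(\wp(x)-\wp(y))^2\,dy$ has weight
$-3$ at the origin, with $3$-balanced leading form $(1,0,-2,0,1)$. At a
general point it has weight $3$ and leading form $(1,-2,1)$.
\end{ex}

\section{Linear series on general marked curves}\label{sec:proofs}

We first relate singular points of $G$ to Petri tensors. Let $(L,V)$ have
vanishing sequence at least $a_\bullet$ at $P$. Then $V$ is a point of a
Schubert variety of codimension $|a_\bullet|$ in $\Gr(r+1,J)$, where
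$J=L/L(-(d+1)P)$. The residue pairing identifies $J^*$ with the polar parts of
$\omega\otimes L^{-1}$ at $P$ of order at most $d+1$. Let
$N_P\subseteq V\otimes V^\perp$ be the annihilator of the Zariski tangent
space of the Schubert variety.

By \cite[Proposition 2.5]{COP}, the Schubert variety is smooth at $V$ exactly
when the equalities defining $G^\circ$ hold at $P$, and then
\begin{equation}\label{eq:conormal}
N_P=\sum_jV(-a_jP)\otimes\Pi_j .
\end{equation}
Here $j$ runs over $0$ and the indices with $a_j>a_{j-1}+1$, and
$\Pi_j\subseteq V^\perp$ consists of the polar parts of order at most $a_j$.
For these $j$, the two factors have dimensions $r+1-j$ and $a_j-j$.

We record three consequences. First, a tensor whose polar part lies in
\eqref{eq:conormal} has positive weight. Second, splitting the sum at any $j$
shows that its elements have rank at most $(r-j)+(a_j-j)$, hence at most
$h(a_\bullet)$ if $a_0=0$. Third, if $a_\bullet$ is the exact vanishing
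sequence, then $N_P$ is the space of all elements of $V\otimes V^\perp$ of
positive weight, since that space also has dimension $|a_\bullet|$.

The last assertion below adapts the argument of \cite{AC}.

\begin{prop}\label{prop:tangent}
Let $(L,V)\in G$, on an arbitrary smooth marked curve, and let $T$ be the
tangent space of $G$ at $(L,V)$. Let $O$ be the space of rational sections of
$V\otimes\omega\otimes L^{-1}$ which are regular away from the $P_i$, have
polar parts in the $N_{P_i}$, and vanish on the diagonal. Then
$$\dim T=\rho+\dim O+\sum_i\bigl(|a^i_\bullet|-\dim N_{P_i}\bigr).$$
The last sum is zero on $G^\circ$ and positive elsewhere. If $(L,V)$ extends,
with its imposed ramification, over every first-order deformation of the
marked curve, then every nonzero element of $O$ is a Petri tensor.
\end{prop}

\begin{proof}
Let $\cE$ be the kernel of the surjection of sheaves of vector spaces
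$V^*\otimes L\to\bigoplus N_{P_i}^*$. Then
$\chi(\cE)=(r+1)(d+1-g)-\sum\dim N_{P_i}$. Serre duality for the subsheaf
$V^*\otimes L(-(d+1)\sum P_i)$ identifies $H^1(\cE)^*$ with the rational
sections of $V\otimes\omega\otimes L^{-1}$ which are regular away from the
$P_i$ and have polar parts in the $N_{P_i}$.

Let $\cA\supset\cO$ be the sheaf of differential operators on $L$ of order at
most $1$ whose associated vector field vanishes at the $P_i$. Its first
cohomology classifies first-order deformations of $(X,P_1,\dots,P_n,L)$. These
operators preserve each $L(-aP_i)$, so applying them to $V$ gives a map
$\cA\to\cE$. On an open set where a deformation is trivialized, the extensions
of $V$ which keep the imposed ramification have the form
$f+\epsilon\varphi(f)$, with $\varphi$ a section of $\cE$. So the obstruction
to extending $V$ is the image of the deformation class in $H^1(\cE)$, and we
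have an exact sequence
$$0\to H^0(\cE)/\End V\to T\to H^1(\cO)\to H^1(\cE).$$
The cokernel of the last map is dual to $O$, and the formula follows.

Under the final hypothesis, $H^1(\cA)$ and $H^1(\cO)$ have the same image in
$H^1(\cE)$. So any $\sum f_i\otimes g_i\in O$ annihilates $H^1(\cA)$. By Serre
duality $\sum D(f_i)g_i=0$ for every local section $D$ of $\cA$, which is
double vanishing on the diagonal.
\end{proof}

\begin{defn}
Fix $r,d$ and $h_2,\dots,h_n$. A Petri tensor $F$ on $(X,P_1,\dots,P_n)$ is
\textbf{admissible} if:
\begin{enumerate}
\item $\deg L=d$, the $f_i$ lie in $H^0(L)$, and $\rk F\le r+1$;
\item $F$ is regular away from the $P_i$ and has positive weight at each
$P_i$;
\item for $i\ge2$, the polar part of $F$ at $P_i$ has rank at most $h_i$.
\end{enumerate}
\end{defn}

By Lemma \ref{lem:basic}(1), the poles of an admissible tensor have order at
most $d$. All the conditions are closed, so the admissible pairs $(L,[F])$
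form a projective scheme $\cK(X)$ over $\Pic^d(X)$.

\begin{cor}\label{cor:tensor}
Suppose that the marked curve is generic, $n\ge3$, and all $a^i_0=0$. If
$G^\circ$ is singular, then for some $(L,V)\in G^\circ$ the space $O$ contains
a residue-free tensor which is admissible for $h_i=h(a^i_\bullet)$.
\end{cor}

\begin{proof}
Take a singular point defined over the algebraic closure of the function field
of $\cM_{g,n}$. It spreads out over a scheme \'etale over $\cM_{g,n}$, so it
extends over every first-order deformation. Now apply Theorem \ref{thm:bg},
Proposition \ref{prop:tangent}, and the consequences of \eqref{eq:conormal}.
The residues vanish because $N_{P_i}\subseteq V\otimes V^\perp$.
\end{proof}

We next describe limits of Petri tensors.

\begin{sit}\label{sit:family}
Let $R$ be a complete discrete valuation ring. Let $\cX$ be a family of marked
nodal curves over $R$, whose generic fiber is smooth and whose special fiber
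consists of smooth curves $Y$ and $C$ meeting at one point $q$. Let $\cL$ be a
line bundle on $\cX$ of degree $0$ on $C$. Let $F$ be a Petri tensor for $\cL$
on the generic fiber, regular away from the marked points.
\end{sit}

Choose a shortest expression $F=\sum f_i\otimes g_i$ in which the $f_i$ have
linearly independent restrictions to $Y$. Scale $F$ so that the $g_i$ restrict
to rational sections on $Y$, not all zero. Restriction then gives a Petri
tensor $F_Y$, regular away from $q$ and the marked points. We define $F_C$ in
the same way.

In these limits ranks do not increase, and weights at marked points do not
decrease. If such a weight is unchanged, the leading form specializes to the
leading form of the limit. If $F$ is residue-free, so are $F_Y$ and $F_C$: the
residues at $q$ vanish by the residue theorem. Finally, a section of $\cL$ on
the special fiber is determined by its restriction to $Y$. So if the $f_i$ are
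regular on the generic fiber, those chosen for $Y$ lie in $H^0(\cX,\cL)$, and
restrict to regular sections on $Y$.

The inequality in the next lemma is a form of the one used in \cite{EH83} and
\cite[\S2]{Pf}. We also need the case of equality.

\begin{lem}\label{lem:node}
In Situation \ref{sit:family}, $w_q(F_Y)+w_q(F_C)\ge0$. If equality holds, the
two leading forms at $q$ agree after reversing the indices.
\end{lem}

\begin{proof}
Write the node formally as $uv=t$, with $u$ a coordinate on $Y$. Trivialize
$\cL$ there and expand in Laurent series in $u$, to get
$F=\sum c_{ab}x^ay^b\,dy/y$. The terms which survive in $F_Y$ are those
minimizing $\val c_{ab}$. The terms which survive in $F_C$ are those
minimizing $\val c_{ab}+(a+b)\val t$, and they appear there with exponents
$(-a,-b)$.

Let $(a,b)$ and $(a',b')$ index terms of the leading forms of $F_Y$ and $F_C$
respectively. Then
$$0\le\val c_{a'b'}-\val c_{ab}\le(a+b-a'-b')\val t
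=\bigl(w_q(F_Y)+w_q(F_C)\bigr)\val t .$$
If the right side is zero, each of the two terms belongs to both leading
forms.
\end{proof}

We will use Situation \ref{sit:family} when $Y\cup C$ is the generic point of
a boundary divisor of $\overline\cM_{g,n}$ and $P_1\in C$. The generic fiber
is then a generic marked curve. So is $Y$, on which we let $q$ take the role
of $P_1$. Any given tensor on the generic curve can be placed in this
situation after extending $R$.

\begin{lem}\label{lem:two}
On a generic marked curve with $n\ge3$, no Petri tensor is regular away from
$P_1,P_2$ and of positive weight at both.
\end{lem}

\begin{proof}
In genus $0$ the symbol would be a nonzero section of a bundle of degree
$-2m-2$ with at most $2m$ poles. In positive genus, take $C$ of genus $1$
containing only the marked point $P_1$. Theorem \ref{thm:genus-1} gives
$w_q(F_C)<0$. So $w_q(F_Y)>0$ by Lemma \ref{lem:node}, and we conclude by
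induction on the genus.
\end{proof}

Certain marked points can be discarded at no cost in genus.

\begin{lem}\label{lem:discard}
Suppose that $n\ge4$ and that a generic marked curve carries a residue-free
admissible tensor. Let $i\ge2$, and assume that $h_i\le1$ or $r\le2$. Then
there is also such a tensor on a generic curve of the same genus with $P_i$
omitted.
\end{lem}

\begin{proof}
Take $C$ rational, containing exactly the marked points $P_1$ and $P_i$. If
$w_q(F_C)<0$, then $F_Y$ is the required tensor by Lemma \ref{lem:node}. Since
$F_C$ is residue-free, the only other possibility is $w_q(F_C)>0$. Assume
this, and let $m=m(F_C)$. If $h_i\le1$, then by Lemma \ref{lem:basic} the
symbol of $F_C$ has at most $2m+1$ poles, which is impossible.

If $r\le2$, then $m=2$ and $\rk F_C=3$. The symbol has double poles at the
three special points and no zeros. Twist at $q$ so that the left factors of
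$F_C$ span a linear series $V$ of rank $2$. At every other point the leading
form is that of $(x-y)^2$, so $V$ is unramified there by Lemma
\ref{lem:basic}(1). By the Pl\"ucker formula, the exact vanishing sequences of
$V$ at the three points have $\rho=0$. The corresponding space $O$ contains
$F_C$, so the corresponding scheme $G$ is not reduced, by Proposition
\ref{prop:tangent}. We may take the three points to be $0,1,\infty$, so this
contradicts the theorem of \cite{MTV} recalled in the introduction.
\end{proof}

We come to the count of parameters. Let $F$ be an admissible tensor on a
generic marked curve $X$. The curve descends to the algebraic closure $K_X$ of
its field of moduli, although $F$ need not.

\begin{defn}
Let $\delta(F)$ be the dimension of the closure of $(L,[F])$ in the
$K_X$-scheme $\cK(X)$, and let $w(F)=w_{P_1}(F)$. Let $\varepsilon(F)$ be $1$
if the leading form at $P_1$ is $w(F)$-balanced, and $0$ otherwise. Set
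$$\Theta(F)=2\delta(F)+4w(F)+\varepsilon(F).$$
We say that $F$ is \textbf{$e$-bounded} if its left factors lie in a linear
series $(L,V)$ of rank $r$ with the following two properties. The polar parts
of $F$ at $P_3,\dots,P_n$ lie in $V\otimes V^\perp$, and the exact vanishing
sequences $b^1_\bullet,b^2_\bullet$ of $V$ at $P_1,P_2$ satisfy
$\rho(g(X),r,d,b^1_\bullet,b^2_\bullet)\le e$.
\end{defn}

All of these depend only on the point of the scheme $\cK(X)$ defined by $F$.

\begin{prop}\label{prop:step}
Let $F$ be admissible on a generic $n$-marked curve $X$ of positive genus,
with $n\ge3$. Then there is an admissible $F'$ on a generic $n$-marked curve
of genus $g(X)-1$ with $\Theta(F')\ge\Theta(F)+1$. If $F$ is $e$-bounded, so
is $F'$.
\end{prop}

\begin{proof}
Write $\delta=\delta(F)$ and $w=w(F)$, and let $Z\subseteq\cK(X)$ be the
closure of $F$. Let $(Y,q,P_2,\dots,P_n)$ be generic of genus $g(X)-1$. Let
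$(E,P_1,q)$ have genus $1$ and be generic over $K_Y$, and let $\kappa$ be the
algebraic closure of the field generated by its moduli over $K_Y$. Choose a
smoothing $\cX$ of $Y\cup E$ over $\kappa[[t]]$. After a finite base change,
we may regard $Z$ as a geometrically irreducible family of tensors on the
generic fiber.

The relative Picard scheme of bidegree $(d,0)$ is proper, with special fiber
$\Pic^d(Y)\times\Pic^0(E)$. Let $\Pi$ be the vector bundle on it whose fiber
consists of the polar parts of $\omega\otimes L^{-1}$ of order at most $d$ at
$P_2,\dots,P_n$. The pairs $(L,[\varphi])$ with
$0\ne\varphi\in H^0(L)\otimes\Pi$ form a scheme $\cQ$ proper over
$\kappa[[t]]$, by \cite[7.7.6]{EGA}. By Lemma \ref{lem:two}, taking polar
parts defines an injective morphism from $Z$ to the generic fiber of $\cQ$.
The special fiber of the closure of its image is nonempty of pure dimension
$\delta$. Let $z$ be a generic point of this special fiber.

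Normalize the closure, and let $R$ be the completed local ring at a point
above $z$. The generic member of $Z$, which we again call $F$, puts us in
Situation \ref{sit:family} with $C=E$. Theorem \ref{thm:genus-1} and Lemma
\ref{lem:node} give
\begin{equation}\label{eq:weights}
w\le w_{P_1}(F_E)\le-w_q(F_E)\le w_q(F_Y).
\end{equation}
So $F'=F_Y$ is admissible.

By Lemma \ref{lem:two}, the polar parts of $F'$ at $P_2,\dots,P_n$ are not all
zero. They therefore form the restriction to $Y$ of the tensor $\varphi$ at
$z$, and this restriction determines $\varphi$. Thus $z$ is determined by
$L_E=\cL|_E$ together with the point of $\cK(Y)$ given by $F'$. Hence
\begin{equation}\label{eq:trdeg}
\trdeg_\kappa\kappa(F',L_E)\ge\delta .
\end{equation}
Note also that
$\delta(F')=\trdeg_{K_Y}K_Y(F')\ge\trdeg_\kappa\kappa(F')$.

If $w(F')>w$, then \eqref{eq:trdeg} gives $\delta(F')\ge\delta-1$. So $\Theta$
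increases by at least $-2+4-1=1$.

Otherwise equality holds throughout \eqref{eq:weights}. Let $c$ be the leading
form of $F_E$ at $q$. By Lemma \ref{lem:node} it is the reverse of the leading
form of $F'$, so $\QQ(c)\subseteq K_Y(F')$. By Theorem \ref{thm:genus-1}(1),
$L_E$ is algebraic over $\kappa(F')$, and therefore
$$\delta(F')\ge\trdeg_\kappa\kappa(F')\ge\delta .$$
If $\delta(F')>\delta$, then $\Theta$ increases by at least $2-1=1$. If
$\delta(F')=\delta$, then $\kappa$ and $K_Y(F')$ are algebraically independent
over $K_Y$, so $(E,P_1,q)$ is generic over $\QQ(c)$. Theorem
\ref{thm:genus-1}(2) now shows that $\varepsilon(F')=1$, and that the leading
form of $F_E$ at $P_1$ is not $w$-balanced. The latter is a specialization of
the leading form of $F$, so $\varepsilon(F)=0$. Again $\Theta$ increases.

Finally, suppose that $V$ exhibits $F$ as $e$-bounded. After extending $R$,
let $V_Y$ and $V_E$ be the aspects of its limit linear series. Orthogonality
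under the residue pairing passes to $V_Y$. By the additivity of Brill-Noether
numbers \cite{EH86}, the number for $V_Y$ at $q,P_2$ plus the number for $V_E$
at $P_1,q$ is at most $e$. (Any rational components inserted to resolve the
node contribute nonnegatively.) The number for $V_E$ is nonnegative by Theorem
\ref{thm:bg}. So $F'$ is $e$-bounded.
\end{proof}

In genus $0$ we bound $\delta$ from above. Write $x_+=\max(x,0)$ and
$$\Delta_m=\sum_{i=2}^n\min(h_i,m)-m .$$

\begin{prop}\label{prop:genus-0}
Let $F$ be admissible on a generic $n$-marked curve of genus $0$, with
$n\geq 3$, and let $w=w(F)$. Then
$$\delta(F)+1\le\sum_{m=2}^r(\Delta_m-w)_+ .$$
If $F$ is $e$-bounded, then also $\delta(F)+1\le e$.
\end{prop}

\begin{proof}
Here $L=\cO(d)$, so the closure $Z$ of $F$ is a closed subvariety of a
projective space of tensors. For each $m$ with $2\le m\le r$, choose
$(\Delta_m-w)_+$ unmarked points $z$. For each of them consider the linear
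form $\Phi\mapsto\partial_x^m\Phi(z,z)$, computed in a fixed local coordinate
and trivialization.

Let $\Phi\in Z$ and $m=m(\Phi)$. By Lemma \ref{lem:basic} we have
$2\le m\le r$, and the number of unmarked zeros of the symbol is at most
$$-2(m+1)+(m+1-w)+\sum_{i\ge2}\min(h_i,m)=\Delta_m-w-1 .$$
So one of our linear forms is nonzero at $\Phi$. As they have no common zero
on $Z$, their number exceeds $\dim Z$.

For the second bound, stratify the possible $V$ by their exact vanishing
sequences $b^i_\bullet$ at all the marked points. By Theorem \ref{thm:bg}, a
stratum has dimension at most $e-\sum_{i\ge3}|b^i_\bullet|$. By Lemma
\ref{lem:two}, a tensor is determined by its polar parts at $P_3,\dots,P_n$.
For fixed $V$ these lie in the spaces $N_{P_i}$, of dimensions
$|b^i_\bullet|$. So the $e$-bounded tensors form a constructible cone of
dimension at most $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
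By constructibility we may take the marked curve to be generic. Twisting down
by $\sum a^i_0P_i$ preserves the hypotheses, so we may assume that all
$a^i_0=0$. Points with the trivial sequence $(0,\dots,r)$ have depth $0$ and
do not affect $G$ or hypothesis (1). Since (1) holds when $n\le2$, we may
assume $n\ge3$.

The points of $G\smallsetminus G^\circ$ are singular, by Theorem \ref{thm:bg}
and Proposition \ref{prop:tangent}. Suppose that $G^\circ$ also has a singular
point. Corollary \ref{cor:tensor} gives a residue-free admissible tensor. It
is $e$-bounded for $e=\rho(g,r,d,a^1_\bullet,a^2_\bullet)$.

Every admissible tensor has $\Theta\ge4$. Applying Proposition \ref{prop:step}
$g$ times gives one in genus $0$ with $\Theta\ge g+4$. Let $\delta\ge0$ and
$w\ge1$ be its invariants. Together with Proposition \ref{prop:genus-0}, we
get
\begin{equation}\label{eq:key}
g<2(\delta+1)+4(w-1),\qquad\delta+1\le\sum_{m=2}^r(\Delta_m-w)_+ .
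\end{equation}
In particular $\Delta_{m_0}>w$ for some $m_0$ with $2\le m_0\le r$. We show
that each hypothesis leads to a contradiction.

\smallskip
(1) Before deriving \eqref{eq:key}, add two trivially marked points, and use
Lemma \ref{lem:discard} to discard the original points $P_i$ with $i\ge2$ and
$h_i\le1$. We may thus assume that each of $h_2,\dots,h_n$ is zero or at least
$2$. At least two are nonzero, since $\Delta_{m_0}>0$. Let
$H=h_2+\dots+h_n$. Then $\Delta_m\ge1$ for $1\le m<H$ and $\Delta_m\le0$ for
$m\ge H$. Moreover
$$\sum_{m=1}^{H-1}\Delta_m=\binom H2-\sum_{i\ge2}\binom{h_i}2
=\sum_{2\le i<j}h_ih_j .$$
Both $\Delta_{m_0}$ and $\Delta_{m_0+1}\ge\Delta_{m_0}-1$ are at least $w$. So
replacing $w$ by $1$ increases the sum in \eqref{eq:key} by at least $2(w-1)$.
Hence
\begin{equation}\label{eq:sharper}
g<2\sum_{m\ge1}(\Delta_m-1)_+=2\sum_{2\le i<j}h_ih_j-2(H-1),
\end{equation}
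contradicting (1).

\smallskip
(2) If $r\le2$, add two trivially marked points and discard all of
$P_2,\dots,P_n$. The resulting tensor is regular away from $P_1$,
contradicting Lemma \ref{lem:two}. If $r\ge3$, put $\nu=n-2$. Then
$\Delta_m\le\nu m$ and $w<\nu r$, so $(\Delta_m-w)_++w\le\nu r$ for
$m=r-1,r$. Thus \eqref{eq:key} gives
$$g<2\nu\Bigl(2r+\sum_{m=2}^{r-2}m\Bigr)=\nu r(r+1),$$
contradicting (2).

\smallskip
(3) We have $\delta+1\le e$ by Proposition \ref{prop:genus-0}, and
$w<\Delta_{m_0}\le h_3+\dots+h_n$. So \eqref{eq:key} contradicts (3).

\smallskip
(4) Let $h\le h'\le h''$ be the three depths, and first number the points so
that $h_1=h''$. By case (1) we have $h\ge2$, and \eqref{eq:sharper} reads
$g<2(h-1)(h'-1)$. Put $\Lambda=\sum|a^i_\bullet|$. Then
\begin{align*}
\tfrac43\Lambda-4h''-g
&>\tfrac23\bigl(h(h+1)+h'(h'+1)+h''(h''+1)\bigr)-4h''-2(h-1)(h'-1)\\
&\ge\tfrac23(h'-h)(2h'-h-1)+2h-2\ \ge\ 0 .
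\end{align*}
For the second inequality we replaced $h''$ by $h'$, using that
$\frac23x(x+1)-4x$ is nondecreasing on integers $x\ge2$. Now renumber so that
$|a^3_\bullet|\le\Lambda/3$. Since $d\le g+r$, we have
$\rho(g,r,d,a^1_\bullet,a^2_\bullet)\le g-\frac23\Lambda$. Therefore
$$2\rho(g,r,d,a^1_\bullet,a^2_\bullet)+4h_3\le2g-\tfrac43\Lambda+4h''<g,$$
and we are in case (3).

\smallskip
This proves that $G^\circ$ is the smooth locus. The rest follows as in
\cite{COP}. At a point outside $G^\circ$, the vanishing sequence $b_\bullet$
at some $P_i$ satisfies $b_{j-1}\ge a^i_j\ge a^i_{j-1}+2$ for some $j$. Then
$|b_\bullet|\ge|a^i_\bullet|+3$, so such points have codimension at least $3$
by Theorem \ref{thm:bg}. Locally, $G$ is the preimage of a product of Schubert
varieties under a morphism of smooth varieties, and it has the expected
codimension. It is therefore Cohen-Macaulay, and it is normal by Serre's
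criterion.
\end{proof}

\begin{ex}
A partition has depth at most $2$ exactly when it is a hook or has at most two
rows or at most two columns. By \eqref{eq:sharper}, the conclusion of Theorem
\ref{thm:main} holds for two such conditions together with a third arbitrary
one, for all $r$ and $d$, in every genus $g\ge2$.
\end{ex}

\begin{rem}\label{rem:open}
We have neither proved nor disproved that $G^\circ$ is smooth for all
$g,r,d,n$ and all ramification conditions. Our count of parameters applies to
all admissible tensors, and these do exist in small genus. For example, on
$\PP^1$ marked at $0,1,\infty$, the tensor
$$\frac{(x-y)^2\,dy}{y^2(y-1)^2}$$
is admissible for $r=d=h_2=h_3=2$. It is not residue-free. The proof of Lemma
\ref{lem:discard} shows that the unrestricted statement would follow if no
residue-free Petri tensor on $\PP^1$ were regular away from three points and
of positive weight at each of them.
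\end{rem}

\begin{thebibliography}{EH86}

\bibitem[AC]{AC} E. Arbarello and M. Cornalba, \emph{Su una congettura di
Petri}, Comment. Math. Helv. \textbf{56} (1981), 1--38.

\bibitem[COP]{COP} M. Chan, B. Osserman and N. Pflueger, \emph{The
Gieseker-Petri theorem and imposed ramification}, arXiv:1804.00178.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique III, seconde partie}, Publ. Math. IH\'ES \textbf{17} (1963).

\bibitem[EH83]{EH83} D. Eisenbud and J. Harris, \emph{A simpler proof of the
Gieseker-Petri theorem on special divisors}, Invent. Math. \textbf{74} (1983),
269--280.

\bibitem[EH86]{EH86} D. Eisenbud and J. Harris, \emph{Limit linear series:
basic theory}, Invent. Math. \textbf{85} (1986), 337--371.

\bibitem[Gi]{Gi} D. Gieseker, \emph{Stable curves and special divisors:
Petri's conjecture}, Invent. Math. \textbf{66} (1982), 251--275.

\bibitem[Le]{Le} J. Levinson, \emph{One-dimensional Schubert problems with
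respect to osculating flags}, arXiv:1504.06542.

\bibitem[MTV]{MTV} E. Mukhin, V. Tarasov and A. Varchenko, \emph{Schubert
calculus and representations of the general linear group}, J. Amer. Math. Soc.
\textbf{22} (2009), 909--940.

\bibitem[Os]{Os} B. Osserman, \emph{Transversality of non-general Schubert
cycles}, abstract 1001-14-223, AMS meeting, Evanston, 2004.

\bibitem[Pf]{Pf} N. Pflueger, \emph{Versality of Brill-Noether flags and
degeneracy loci of twice-marked curves}, arXiv:2103.10969.

\bibitem[Te]{Te} M. Teixidor i Bigas, \emph{Brill-Noether loci with
ramification at two points}, arXiv:2108.13469.

\bibitem[We]{We} G. Welters, \emph{A theorem of Gieseker-Petri type for Prym
varieties}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 671--683.

\end{thebibliography}
\end{document}
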